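\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ps}{\mathsf p}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Classes of external and symmetric products]{Characteristic classes of external and symmetric products: wreath products and arbitrary characteristic}
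\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Maxim--Sch\"urmann generating series for equivariant Todd, Chern and Hirzebruch classes of external products to wreath products $G\wr\Sigma_n$, where $G$ is any linear algebraic group. The formula holds in equivariant Chow groups. For Todd classes it holds in every characteristic and for all separated algebraic spaces of finite type. We also compute the Grothendieck classes of the symmetric powers of a flat coherent sheaf over a regular base, such as $\bZ$ or a field of positive characteristic. The $r$-th term of this formula requires only that $r$ be inverted in the coefficients, and this is optimal. Together, these results determine the Lefschetz-type Todd classes of all twists by strict polynomial functors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Maxim and Sch\"urmann \cite{MS} expressed the equivariant characteristic classes of all external powers of an object on a complex quasi-projective variety as an exponential in the class of the object. They left open the extension to wreath products of finite groups, which depends on a new localization formula. In this paper we prove that extension, for all linear algebraic groups. For Todd classes we also remove the restriction to characteristic zero, both for external products and, by a different method, for symmetric products.

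\subsection{Equivariant characteristic classes}\label{s:classes}
Let $k$ be an algebraically closed field of characteristic $p\ge0$. For $p=0$, the condition ``prime to $p$'' is empty. A \emph{space} is a separated algebraic space of finite type over $k$, and a \emph{group} is a smooth linear algebraic group over $k$, possibly finite.

If $p=0$, put $\bK=k$ and $\tilde x=x$ for $x\in k^*$. If $p>0$, let $\bK$ be the fraction field of the ring of Witt vectors of $k$, and let $\tilde x$ be the Teichm\"uller lift of $x$. For a connected group $C$ acting on a space $X$, put
\[
A^C(X):=\prod_{i\le \dim X}CH^C_i(X)\otimes R .
\]
Here $CH^C_i$ is the equivariant Chow group of dimension $i\in\bZ$ of \cite{EG1}, and $R$ is $\bK$ or $\bK[y^{\pm1}]$. For a semisimple element $g$ of a group $G$, let $C_g$ be the identity component of its centralizer.

\begin{df}\label{d:deloc}
The \emph{delocalized equivariant Chow group} of a $G$-space $Z$ is
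\[
H^G_*(Z):=\Big(\prod_{g\in G(k)\ \mathrm{semisimple}}A^{C_g}(Z^g)\Big)^{G(k)},
\]
where $h\in G(k)$ acts through the isomorphisms $(C_g,Z^g)\to(C_{hgh^{-1}},Z^{hgh^{-1}})$.
\end{df}

We consider the following coefficients $\cF$ on $Z$ and classes $cl_*$.
\begin{enumerate}
\item $\cF$ is a $G$-equivariant coherent sheaf, and $cl_*=td_*$ is the Todd class.
\item $\cF$ is a $G$-equivariant algebraically constructible sheaf of complex vector spaces, and $cl_*=c_*$ is the Chern class.
\item $\cF$ is a $G$-equivariant mixed Hodge module, and $cl_*=T_{-y*}$ is the un-normalized Hirzebruch class.
\end{enumerate}
In case (1), $k$ and $Z$ are arbitrary. In cases (2) and (3), $k=\bC$ and $Z$ is a $G$-stable locally closed subvariety of the projective space of a representation. For finite $G$ this just means that $Z$ is quasi-projective. In all cases $\cF$ may be graded, which covers bounded complexes and the motivic Hirzebruch classes (Remark \ref{r:complexes}).

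Each case has classes of Lefschetz type $cl_*^{C_g}(\cF;g)\in A^{C_g}(Z^g)$, defined in Section \ref{s:lef}. They form an element $cl^G_*(\cF)\in H^G_*(Z)$. For finite $G$ and $k=\bC$, the cycle class map takes it to the class used in \cite{MS}.

\subsection{Generating series formulae}
The wreath product $G_n:=G^n\rtimes\Sigma_n$ acts on $Z^n$ and on $\cF^{\boxtimes n}$. Induction makes
\[
\mathbb H^G_*(Z):=\prod_{n\ge0}H^{G_n}_*(Z^n)\cdot t^n
\]
a commutative $\bQ$-algebra. For $g\in G$ let $w_g\in G_r$ be the element acting by
\[
w_g(z_1,\dots,z_r)=(gz_r,z_1,\dots,z_{r-1}).
\]
Its fixed point set is the diagonal copy of $Z^g$, and $C_{w_g}$ is the diagonal copy of $C_g$. The \emph{creation operator} $\fa_r:H^G_*(Z)\to H^{G_r}_*(Z^r)$ sends $\alpha$ to the invariant family with component $r\alpha_g$ at $w_g$, and with component zero at elements not lying over an $r$-cycle.

The \emph{homological Adams operation} $\Psi_r$ is the identity for Chern classes. For Todd and Hirzebruch classes it is the $\bK$-linear map which multiplies $CH_i^{C_g}(Z^g)$ by $r^{-i}$ and sends $y$ to $y^r$.

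\begin{thm}\label{t:main}
For every linear algebraic group $G$, and in each of the cases \textup{(1)--(3)}, one has in $\mathbb H^G_*(Z)$
\begin{equation}\label{e:main}
\sum_{n\ge0}cl_*^{G_n}(\cF^{\boxtimes n})\cdot t^n
=\exp\Big(\sum_{r\ \mathrm{prime\ to}\ p}\fa_r\big(\Psi_r\,cl^G_*(\cF)\big)\cdot\frac{t^r}{r}\Big).
\end{equation}
\end{thm}

For $G$ trivial and $k=\bC$, this lifts the main theorem of \cite{MS} from Borel--Moore homology to Chow groups. For $G$ finite it is the extension proposed at the end of the introduction of \cite{MS}. In general it is a formula for the symmetric powers $[Z^n/G_n]$ of the quotient stack $[Z/G]$, and it includes elements of infinite order. The essential step is the localization formula
\begin{equation}\label{e:key}
cl^{C_g}_*(\cF^{\boxtimes r};w_g)=\Psi_r\,cl^{C_g}_*(\cF;g).
\end{equation}

For $G$ trivial and $k=\bC$, the homology version of \eqref{e:key} is due to Moonen \cite{Mo} and to Cappell, Maxim, Sch\"urmann, Shaneson and Yokura \cite{CMSSY}. The method goes back to Atiyah \cite{At} and Zagier \cite{Za}. Cyclic localization on products is also used by Nori \cite{No} and Pappas \cite{Pa}. Wreath products of finite groups were treated by Ohmoto \cite{Oh2} for Chern classes and by Wang \cite{Wa} in topological $K$-theory. The recent papers \cite{Al,SZ} concern $L$-classes of symmetric products, which we do not consider.

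\subsection{Symmetric products over a regular base}
In \cite{Mo,CMSSY,MS}, the classes of the symmetric powers
\[
\cF^{(n)}:=(\pi_{n*}\cF^{\boxtimes n})^{\Sigma_n},\qquad \pi_n:Z^n\to Z^{(n)}:=Z^n/\Sigma_n,
\]
are obtained by averaging over $\Sigma_n$. This is impossible for $0<p\le n$. Taking invariants is then not exact, and \eqref{e:main} has no terms with $p\mid r$. Nevertheless the formula for symmetric products remains true, with all its terms.

Let $S$ be a regular separated noetherian scheme of finite dimension. Let $Z$ be a locally closed subscheme of $\bP^N_S$ which is flat over $S$, and form all products over $S$. Write $G_0$ for the Grothendieck group of coherent sheaves, $\odot$ for the Pontrjagin product on $\prod_nG_0(Z^{(n)})t^n$, and $d_r:Z\to Z^{(r)}$ for the diagonal map. Let $\psi_r$ be Soul\'e's homological Adams operation on $G_0(Z)[1/r]$, recalled in \eqref{e:psi}.

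\begin{thm}\label{t:base}
Let $\cF$ be a coherent sheaf on $Z$, flat over $S$. Define $N_r(\cF)\in G_0(Z^{(r)})$ by Newton's relations $n[\cF^{(n)}]=\sum_{r=1}^nN_r(\cF)\odot[\cF^{(n-r)}]$. Then, for every $r\geq1$,
\begin{equation}\label{e:base}
N_r(\cF)=d_{r*}\psi_r[\cF]\quad\text{in }G_0(Z^{(r)})[1/r].
\end{equation}
In particular, with rational coefficients,
\[
\sum_{n\ge0}[\cF^{(n)}]\cdot t^n=\exp\Big(\sum_{r\ge1}d_{r*}\psi_r[\cF]\cdot\frac{t^r}{r}\Big).
\]
\end{thm}

No prime is assumed to be invertible on $S$. Every prime dividing $r$ must be inverted in the coefficients of \eqref{e:base}, see Example \ref{x:sharp}. The proof uses no fixed point theorem. It rests on the fact that the class of the diagonal of $\bP^N\times\bP^N$ is a combination of line bundles.

\subsection{Twisting by polynomial functors}
We return to the field $k$. In positive characteristic, the twists by $\Sigma_n$-representations of \cite{MS} are replaced by strict polynomial functors \cite{FS}. Examples are the symmetric, exterior and divided powers, the Frobenius twists, and $V\mapsto(W\otimes V^{\otimes n})^{\Sigma_n}$ for any finite-dimensional $k\Sigma_n$-module $W$.

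Such a functor $P$, homogeneous of degree $n$, turns a coherent sheaf $\cF$ on $Z$ into a coherent sheaf $P(\cF)$ on $Z^{(n)}$ (Section \ref{s:poly}). Expand its character in the power sums $\ps_r$:
\[
\operatorname{char}(P)=\sum_{\lambda}\frac{\chi_\lambda(P)}{z_\lambda}\prod_r\ps_r^{m_r},\qquad z_\lambda=\prod_r r^{m_r}m_r!.
\]
Here $\lambda$ runs over the partitions of $n$, and $m_r$ is the number of parts of $\lambda$ equal to $r$. For $g\in G$ define
\[
d^g_r:Z^{g^r}\to (Z^{(r)})^g,\qquad z\mapsto\pi_r(z,gz,\dots,g^{r-1}z).
\]
Let $td_*(-;g)$ denote the class of Lefschetz type with values in ordinary Chow groups.

\begin{thm}\label{t:poly}
Let $Z$ be a quasi-projective $G$-scheme over $k$, $\cF$ an equivariant coherent sheaf, and $g\in G$ a semisimple element. In every characteristic,
\[
td_*(P(\cF);g)=\sum_\lambda\frac{\chi_\lambda(P)}{z_\lambda}\bigodot_{r\ge1}\Big(d^g_{r*}\Psi_r\,td_*(\cF;g^r)\Big)^{m_r}
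\quad\text{in }CH_*\big((Z^{(n)})^g\big)\otimes\bK .
\]
\end{thm}

For $k=\bC$ and $g=1$ this recovers the twisted Todd class formula of \cite{MS} for Schur functors. Moonen's formula, and its version for subgroups of $\Sigma_n$, extend to wild quotients as follows.

\begin{cor}\label{c:polya}
Let $Z$ be quasi-projective over $k$, let $\Gamma\subset\Sigma_n$ be any subgroup, and let $\rho:Z^n/\Gamma\to Z^{(n)}$ be the projection. If $m_r(\sigma)$ denotes the number of $r$-cycles of $\sigma$, then
\[
\rho_*td_*(Z^n/\Gamma)=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\ \bigodot_{r\ge1}\big(d_{r*}\Psi_r\,td_*(Z)\big)^{m_r(\sigma)},
\]
even when $p$ divides $|\Gamma|$.
\end{cor}

We do not treat stacks which are not global quotients. Chern and Hirzebruch classes are considered over $\bC$ only.

\section{Delocalized equivariant theories}

This section collects the facts on mixed spaces and on localization that are used later. The use of fixed point sets and centralizers in Definition \ref{d:deloc} follows Edidin and Graham \cite{EG3}.

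\subsection{Mixed spaces}\label{s:mixed}
Let $C$ be a connected group. Choose a representation $V$ and an open subset $U\subset V$, with complement of large codimension, such that $U\to B:=U/C$ is a principal bundle over a smooth quasi-projective variety. For a $C$-space $Z$ put $Z_U:=(Z\times U)/C$. By definition \cite{EG1},
\[
CH^C_i(Z)=CH_{i+\dim B}(Z_U)
\]
whenever the codimension of $V\setminus U$ exceeds $\dim Z-i$. An equivariant coherent sheaf $\cF$ descends to a sheaf $\cF_U$ on $Z_U$, which is flat over $B$. An automorphism $g$ of $(Z,\cF)$ commuting with $C$ acts on $(Z_U,\cF_U)$ over $B$, and $(Z_U)^g=(Z^g)_U$.

\subsection{Localization}
Let $g$ be semisimple. The Zariski closure $D$ of $\langle g\rangle$ is diagonalizable. Let $X$ be a $D$-space and let $G_0^D(X)$ be the Grothendieck group of equivariant coherent sheaves. Call a map $\Phi$ from $G_0^D(X)$ to a $\bK$-vector space \emph{$g$-linear} if it is additive and
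\[
\Phi(F\otimes\chi)=\widetilde{\chi(g)}\,\Phi(F)
\]
for all characters $\chi$ of $D$.

\begin{lem}\label{l:thom}
There is a $g$-linear map $L(-;g):G_0^D(X)\to G_0(X^g)\otimes\bK$ which sends each sheaf on $X^g$ with trivial action to its class. Two $g$-linear maps which agree on these sheaves are equal.
\end{lem}

\begin{proof}
Let $\mathfrak q$ be the kernel of the map $R(D)\to\bK$, $\chi\mapsto\widetilde{\chi(g)}$, on the representation ring. It contains $1-\chi$ only for $\chi=1$. Thomason's concentration theorem \cite[Th\'eor\`eme 2.1]{Th} therefore says that $G_0^D(X^g)\to G_0^D(X)$ becomes bijective after localization at $\mathfrak q$. Since $G_0^D(X^g)=G_0(X^g)\otimes R(D)$, we get
\[
G_0(X^g)\otimes\bK\simeq G_0^D(X)\otimes_{R(D)}\bK.
\]
Both assertions follow.
\end{proof}

By the uniqueness statement, $L$ commutes with proper pushforward, with cross-products, and with pullback along flat equivariant maps $f:X'\to X$ such that $f^{-1}(X^g)=X'^g$. It is also unchanged if $D$ acts through a quotient and $g$ is replaced by its image.

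\begin{lem}\label{l:vanish}
Let $m>1$ be prime to $p$. Suppose that $E=\bigoplus_{j\in\bZ/m}E_j$, and that $D$ permutes the summands through a surjection $D\to\bZ/m$. Then $L(E;g)=0$.
\end{lem}

\begin{proof}
Let $\zeta\in k$ be a primitive $m$-th root of unity. Multiplication by $\zeta^j$ on $E_j$ is an isomorphism $E\simeq E\otimes\chi$, for a character $\chi$ with $\chi(g)\ne1$. Now use $g$-linearity.
\end{proof}

For a vector bundle $W$ with $K$-theoretic roots $u_j$, let $\theta^r(W)=\prod_j(1+u_j+\dots+u_j^{r-1})$ be its Bott class.

\begin{lem}\label{l:gysin}
Let $B$ be a smooth variety, let $r$ be prime to $p$, and let $D$ act on $B^r$ so that $g$ permutes the factors cyclically. Let $f:X\to B^r$ be equivariant, and let $X_B$ be the inverse image of the diagonal. If $F$ is an equivariant coherent sheaf on $X$ which is flat over $B^r$, then
\[
L(F|_{X_B};g)=\theta^r(\Omega_B)\cdot L(F;g).
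\]
\end{lem}

\begin{proof}
We have $X^g=(X_B)^g$. Replace $F|_{X_B}$ by $\sum_j(-1)^j\Tor_j^{\cO_{B^r}}(F,\cO_B)$. Then both sides are defined and $g$-linear on all of $G_0^D(X)$. By Lemma \ref{l:thom} we may assume that $F$ is a sheaf on $X^g$ with trivial action.

In that case $\Tor_j=F\otimes\Lambda^jN^\vee$, where $N^\vee$ is the conormal bundle of the diagonal. This bundle is a sum of copies of $\Omega_B$, one for each eigenvalue $\zeta\ne1$ with $\zeta^r=1$. The claim follows from $\prod_{\zeta\ne1}(1-\tilde\zeta u)=1+u+\dots+u^{r-1}$.
\end{proof}

\section{Generating series for wreath product actions on external products}\label{s:abs}

We now describe the algebra $\mathbb H^G_*(Z)$. The combinatorics is that of \cite[Section 3]{MS}, written componentwise.

Let $w\in G_n$ lie over $\sigma\in\Sigma_n$. A $\sigma$-stable subset $J\subset\{1,\dots,n\}$ determines an element $w_J\in G_{|J|}$, once $J$ is ordered. For invariant families the ordering does not matter. We have
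\[
(Z^n)^w=(Z^J)^{w_J}\times(Z^{J^c})^{w_{J^c}},\qquad C_w=C_{w_J}\times C_{w_{J^c}},
\]
the second because $C_w\subset G^n$. The induction product of $\alpha\in H^{G_a}_*(Z^a)$ and $\beta\in H_*^{G_{n-a}}(Z^{n-a})$ is
\[
(\alpha\odot\beta)_w=\sum_{\sigma J=J,\ |J|=a}\alpha_{w_J}\boxtimes\beta_{w_{J^c}} .
\]
It is associative and commutative because the cross-product is.

An element $w\in G_r$ over an $r$-cycle is conjugate to some $w_g$, and $w_g^r=(g,\dots,g)$. By the Jordan decomposition, $w$ is semisimple if and only if $r$ is prime to $p$ and $g$ is semisimple. In that case write $w^r=(g_1,\dots,g_r)$. The $i$-th projection $pr_i$ identifies $(C_w,(Z^r)^w)$ with $(C_{g_i},Z^{g_i})$, and the creation operator is given by
\[
(\fa_r\alpha)_w=\sum_{i=1}^r pr_i^*\,\alpha_{g_i}.
\]
This family is $G_r$-invariant, and its component at $w_g$ is $r\alpha_g$, as stated in the Introduction.

\begin{prop}\label{p:exp}
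For $r\ge1$ let $x_r\in H^{G_r}_*(Z^r)$ vanish at all elements which do not lie over an $r$-cycle. Then the component of $\exp(\sum_rx_rt^r)$ at $w$ is $\boxtimes_J(x_{|J|})_{w_J}$, where $J$ runs over the cycles of $\sigma$.
\end{prop}

\begin{proof}
The component at $w$ of $(\sum_r x_rt^r)^{\odot l}$ is a sum over the ordered partitions of $\{1,\dots,n\}$ into $l$ nonempty $\sigma$-stable subsets. A term vanishes unless each subset is a single cycle. So only the case where $l$ is the number of cycles contributes, and it gives $l!$ equal terms.
\end{proof}

\section{Pontrjagin rings for symmetric products over a regular base}\label{s:base}

In this section we prove Theorem \ref{t:base}. Let $S$ be as there, let $M\subset\bP^N_S$ be open, and let $X\subset M$ be a closed subset.

The scheme $M$ is regular, so its coherent sheaves have finite locally free resolutions. Hence $G_0(X)$ is the Grothendieck group $K_0^X(M)$ of bounded complexes of vector bundles on $M$ that are acyclic off $X$. It carries the Adams operations with supports $\psi^r$ of \cite[Section 4]{GS}. Following \cite[Th\'eor\`eme 7]{So}, put
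\begin{equation}\label{e:psi}
\psi_r:=\theta^r(\Omega_{M/S})^{-1}\cdot\psi^r\quad\text{on }G_0(X)[1/r].
\end{equation}

Let $X^{(n)}\subset M^{(n)}$ be the image of $X^n$, with $X^{(0)}=S$. The Pontrjagin product on $\prod_nG_0(X^{(n)})t^n$ is the derived external product over $S$, followed by pushforward along the finite map $M^{(i)}\times_SM^{(j)}\to M^{(i+j)}$. For $S$-flat sheaves we write $E\odot E'$ for the sheaf so obtained.

\subsection{Divided powers}
Let $E$ be a coherent sheaf on $M$, flat over $S$. Let $\Spec A\subset M$ be an affine open over an affine open $\Spec A_0\subset S$. By Lazard's theorem, the module of symmetric tensors of a flat $A_0$-module is its divided power $\Gamma^n_{A_0}$; it is flat and commutes with base change. So the open sets $\Spec\Gamma^n_{A_0}A$ cover $M^{(n)}$, and the sections of $E^{(n)}$ on such a set are $\Gamma^n_{A_0}E(\Spec A)$. In particular $E^{(n)}$ is coherent and $S$-flat.

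\begin{lem}\label{l:flat}
\begin{enumerate}
\item[(a)] An exact sequence $0\to E'\to E\to E''\to0$ of $S$-flat coherent sheaves induces a natural filtration of $E^{(n)}$ with quotients $E'^{(i)}\odot E''^{(n-i)}$, $0\le i\le n$.
\item[(b)] If $\cL$ is a line bundle, so is $\cL^{(n)}$. One has $(\cL\otimes E)^{(n)}=\cL^{(n)}\otimes E^{(n)}$ and $d_n^*\cL^{(n)}=\cL^n$, and $\cL^{(i+j)}$ pulls back to $\cL^{(i)}\boxtimes\cL^{(j)}$. If $\cL$ comes from $S$, then $\cL^{(n)}$ is the pullback of $\cL^n$.
\item[(c)] For a section $s:S\to M$ and a vector bundle $W$ on $S$, one has $(s_*W)^{(n)}=(d_ns)_*\Gamma^nW$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Filter $E^{\boxtimes n}$ by the number of factors in $E'$. The $i$-th quotient is induced from the $\Sigma_i\times\Sigma_{n-i}$-sheaf $E'^{\boxtimes i}\boxtimes E''^{\boxtimes(n-i)}$. Taking invariants commutes with passing to these quotients. Indeed, locally the sequence is a filtered colimit of split sequences of $A_0$-modules, and the split case is clear.

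(b) Every finite subset of a fibre of $M$ has an affine neighbourhood on which $\cL$ is trivial. So $\cL^{(n)}$ is a line bundle with $\pi_n^*\cL^{(n)}=\cL^{\boxtimes n}$, and the formulas follow.

(c) This is immediate from the local description.
\end{proof}

To include sheaves that are not flat, we use the derived functors of Dold and Puppe \cite{DP}. Derived divided powers on symmetric products appear in Deligne's symmetric K\"unneth formula \cite[5.5]{De}.

Let $F$ be a coherent sheaf supported on $X$. Choose a finite resolution $E_\bullet$ of $F$ by $S$-flat coherent sheaves, and let $\mathbf E$ be the corresponding simplicial sheaf. Put
\[
\gamma_t(F):=\sum_{n\ge0}\Big(\sum_j(-1)^j\big[H_j(\mathbf E^{(n)})\big]\Big)\,t^n .
\]

\begin{lem}\label{l:gamma}
This defines a homomorphism $\gamma_t$ from $G_0(X)$ to the units of $\prod_nG_0(X^{(n)})t^n$. For $S$-flat $F$ it equals $\sum_n[F^{(n)}]t^n$.
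\end{lem}

\begin{proof}
The functor $E\mapsto E^{(n)}$ has degree at most $n$, so the normalized complex of $\mathbf E^{(n)}$ is bounded \cite[4.23]{DP}. Divided powers preserve weak equivalences of simplicial flat modules \cite[I.4.2.2]{Il}. Any two resolutions are dominated by a third, so the homology sheaves do not depend on $E_\bullet$. This also proves the last assertion.

We check the supports. Let $f\in A$ vanish on $X$, and let $T$ be a variable. Then $1+Tf$ acts on $\mathbf E(\Spec A)[T]$ by a weak equivalence. So $(1+Tf)^{\otimes n}$ acts bijectively on $H[T]$, where $H$ is any homology module of $\mathbf E^{(n)}$. Suppose that the geometric point $\pi_n(x_1,\dots,x_n)$ lies in the support of $H$. Passing to the fibre there, we see that the polynomial $\prod_i(1+Tf(x_i))$ is a unit. Hence $f(x_i)=0$ for all $i$, and $H$ is supported on $X^{(n)}$.

Finally, a short exact sequence of sheaves lifts to a short exact sequence of locally free resolutions. Apply Lemma \ref{l:flat}(a) in each simplicial degree. The Eilenberg--Zilber theorem and the K\"unneth spectral sequence over $S$ then give $\gamma_t(F)=\gamma_t(F')\odot\gamma_t(F'')$.
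\end{proof}

Define additive maps $N_r:G_0(X)\to G_0(X^{(r)})$ by
\[
\sum_{r\geq1}N_r(\alpha)t^r=\gamma_t(\alpha)^{-1}\odot t\tfrac{d}{dt}\gamma_t(\alpha).
\]
They commute with restriction to open subsets of $M$ and with the base change $\bP^N_S\to S$.

\begin{lem}\label{l:newton}
For a line bundle $\cL$ on $M$, a section $s$, and classes $\alpha\in G_0(X)$, $\beta\in G_0(s^{-1}X)$,
\[
N_r(\cL\cdot\alpha)=\cL^{(r)}\cdot N_r(\alpha),\qquad N_r(s_*\beta)=(d_rs)_*\psi^r\beta.
\]
\end{lem}

\begin{proof}
By Lemma \ref{l:flat}(b), multiplication by $\cL^{(n)}$ in degree $n$ is a ring automorphism which takes $\gamma_t(\alpha)$ to $\gamma_t(\cL\alpha)$. This gives the first formula.

For the second, use the resolutions $s_*W_\bullet$, with $W_\bullet$ locally free on $S$. By Lemma \ref{l:flat}(c), the ring homomorphism given by $(d_ns)_*$ in degree $n$ takes $\gamma_t(\beta)$, computed for $M=S$, to $\gamma_t(s_*\beta)$. So we may assume $M=S$. The operations $\lambda^n$ of \cite{GS} are defined in the same way as $\gamma_t$, with $\Lambda^n$ in place of $\Gamma^n$. The natural exact sequences
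\[
0\to\Gamma^nW\to\Gamma^{n-1}W\otimes W\to\dots\to\Lambda^nW\to0
\]
give $\gamma_t\lambda_{-t}=1$. Hence $\sum_r N_rt^r=-t\frac d{dt}\log\lambda_{-t}=\sum_r\psi^rt^r$.
\end{proof}

\subsection{The class of the diagonal}
Let $\bP=\bP^N_S$ and $\cL=\cO_\bP(1)$. Write $\cL$ and $\xi$ for the pullbacks of $\cO(1)$ from the first and second factor of $\bP\times_S\bP$. The projective bundle theorem, applied over $\bZ$, gives integers $c_{ij}$ with
\[
[\cO_\Delta]=\sum_{i,j}c_{ij}\,\cL^i\xi^j\in K_0(\bP\times_S\bP).
\]
Define a Laurent polynomial with integer coefficients by
\[
\vartheta_r(x):=\sum_{i,j}c_{ij}\,\chi\big(\bP^N,\cO(rj)\big)\,x^i .
\]

\begin{prop}\label{p:integral}
One has $\vartheta_r(\cL^r)=\theta^r(\Omega_{\bP/S})$ and $\vartheta_r(1)=r^N$. For $X\subset\bP$ closed and $\alpha\in G_0(X)$, the following holds in $G_0(X^{(r)})$, with integer coefficients:
\begin{equation}\label{e:integral}
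\vartheta_r(\cL^{(r)})\cdot N_r(\alpha)=d_{r*}\psi^r\alpha .
\end{equation}
\end{prop}

\begin{proof}
The diagonal has a Koszul resolution, so $[\cO_\Delta]=\lambda_{-1}(W)$ for a bundle $W$ with $W|_\Delta=\Omega_{\bP/S}$. By the splitting principle,
\[
\sum c_{ij}\cL^{ri}\xi^{rj}=\psi^r[\cO_\Delta]=\theta^r(W)\cdot[\cO_\Delta].
\]
Pushing forward to the first factor gives the first identity. Taking ranks gives the second.

Now regard the second factor as a new base $S'=\bP$. The diagonal is a section $s$ of $\bP\times_SS'\to S'$. Denote base change to $S'$ by a prime, so that $s^{-1}X'=X$. The diagonal is flat over the first factor, so
\[
s_*\alpha=[\cO_\Delta]\cdot\alpha'=\sum c_{ij}\,\cL^i\xi^j\alpha'\quad\text{in }G_0(X').
\]
Apply the operation $N_r$ formed over $S'$. Since $\xi$ comes from the base, Lemmas \ref{l:newton} and \ref{l:flat}(b) give
\[
(d_rs)_*\psi^r\alpha=\sum c_{ij}\,(\cL^{(r)})^i\,\xi^{rj}\,N_r(\alpha)'\quad\text{in }G_0(X^{(r)}\times_SS').
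\]
Push forward along the projection to $X^{(r)}$. The left side becomes $d_{r*}\psi^r\alpha$, and the right side becomes $\vartheta_r(\cL^{(r)})N_r(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:base}]
Let $X$ be the closure of $Z$ in $\bP$, and let $M=\bP\setminus(X\setminus Z)$. Lift $[\cF]$ to a class $\alpha\in G_0(X)$. All operations commute with restriction to $M$, so it suffices to prove $N_r(\alpha)=d_{r*}\psi_r\alpha$.

Since $d_r^*\cL^{(r)}=\cL^r$, Proposition \ref{p:integral} and the projection formula give
\[
\vartheta_r(\cL^{(r)})\cdot d_{r*}\psi_r\alpha=d_{r*}\big(\theta^r(\Omega_{\bP/S})\,\psi_r\alpha\big)=d_{r*}\psi^r\alpha=\vartheta_r(\cL^{(r)})\cdot N_r(\alpha).
\]
Multiplication by $\cL^{(r)}-1$ lowers the dimension of supports, so it is nilpotent on $G_0(X^{(r)})$. As $\vartheta_r(1)=r^N$, the operator $\vartheta_r(\cL^{(r)})$ is invertible on $G_0(X^{(r)})[1/r]$. This proves \eqref{e:base}. The exponential formula follows from Newton's relations.
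\end{proof}

\begin{example}\label{x:sharp}
Let $Z=\bP^1$ over a field. Then $Z^{(n)}=\bP^n$ and $\cO(m)^{(n)}=\cO(m)$. From $\sum_n\chi(\bP^n,\cO(m))t^n=(1-t)^{-m-1}$ we get
\[
\chi\big(N_r(\cO_Z)\cdot\cO(m)\big)=m+1.
\]
On the other hand, $\chi(d_{r*}\beta\cdot\cO(m))=rm\operatorname{rank}\beta+\chi(\beta)$ for every $\beta$. So $N_r(\cO_Z)=d_{r*}\beta$ forces $\operatorname{rank}\beta=1/r$. Thus $N_r(\cO_Z)$ is not in the image of $d_{r*}$ with coefficients in any subring of $\bQ$ that does not contain $1/r$.
\end{example}

\section{Generating series for equivariant characteristic classes}

\subsection{Classes of Lefschetz type}\label{s:lef}
For every space $X$, the group $G_0(X)\otimes\bQ$ is spanned by classes
\begin{equation}\label{e:span}
f_*[\cO_Y],\qquad Y\text{ smooth, connected and quasi-projective},\quad f:Y\to X\text{ proper}.
\end{equation}
Indeed, by Chow's lemma \cite[IV.3.1]{Kn} and de Jong's theorem \cite[Theorem 4.1]{dJ}, every integral closed subspace is the image of a generically finite map $f$ of this kind. One concludes by induction on the dimension of supports.

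Let $\tau:G_0(X)\to CH_*(X)\otimes\bQ$ be the Riemann--Roch transformation \cite[Theorem 18.3]{Fu}; for algebraic spaces see \cite[Section 3]{EG2}. It commutes with proper pushforward and open restriction, is linear over the Chern character, and satisfies $\tau[\cO_Y]=\Td(T_Y)\cap[Y]$ for $Y$ as in \eqref{e:span}. By \eqref{e:span} it therefore commutes with cross-products, and it commutes with pullback to a vector bundle up to the Todd class of that bundle.

Let $g\in G$ be semisimple and let $C\subset C_g$ be a closed connected subgroup. We use the notation of Section \ref{s:mixed}, and omit $C$ when it is trivial.

\medskip\noindent{\bf Todd classes.} Put
\[
td_*^C(\cF;g):=\Td(T_B)^{-1}\cap\tau L(\cF_U;g)\in A^C(Z^g),
\]
each component being computed with a sufficiently large $U$. Two choices $U\subset V$ and $U'\subset V'$ give the same result. To see this, as in \cite[Proposition 3.1]{EG2}, compare both with $U\times U'$, whose mixed space is open in a vector bundle over each of $Z_U$ and $Z_{U'}$. For finite $G$ and $k=\bC$, Lemma \ref{l:thom} identifies the homology class of $td_*(\cF;g)$ with the class of \cite{BFQ,Mo}.

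For a bigraded coherent sheaf $E=\bigoplus E^{i,a}$ we set
\[
td^C_*(E;g):=\sum_{i,a}(-1)^iy^a\,td^C_*(E^{i,a};g).
\]
Permutations act on external powers of graded objects with the Koszul signs for the degree $i$.

\medskip\noindent{\bf Chern classes.} The function $\varphi(z)=\tr(g\mid\cF_z)$ on $Z^g$ is constructible and $C$-invariant. Following Ohmoto \cite{Oh1}, put
\[
c_*^C(\cF;g):=c(T_B)^{-1}\cap c_*(\varphi_U),
\]
where $c_*$ is MacPherson's transformation with values in Chow groups. By resolution of singularities, $c_*$ has the same compatibilities as $\tau$ with cross-products, open subsets and vector bundles, with Chern classes in place of Todd classes. So the definition does not depend on $U$.

\medskip\noindent{\bf Hirzebruch classes.} By assumption $Z$ is closed in a smooth $G$-variety $M$; for $Z^n$ we use $M^n$. An equivariant mixed Hodge module is one endowed with an isomorphism between its two pullbacks to $G\times Z$ satisfying the cocycle condition. Its underlying filtered $\mathcal D_M$-module is then equivariant. So is the bigraded coherent sheaf on $Z$ given by
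\[
\cE(\cF)^{i,a}:=\cH^i\big(\mathrm{Gr}^F_{-a}\mathrm{DR}(\cF)\big).
\]
As in \cite{CMSS}, put $T^C_{-y*}(\cF;g):=td^C_*(\cE(\cF);g)$.

The filtered de Rham complex of an external product is canonically the external product of the filtered de Rham complexes. This identification respects the action of $\Sigma_n$ defined in \cite[Section 1]{MSS}; see \cite[Section 4.2]{CMSSY}. Being canonical, it respects the action of $G^n$ as well. The K\"unneth formula thus gives an isomorphism of bigraded $G_n$-sheaves
\begin{equation}\label{e:DR}
\cE(\cF^{\boxtimes n})\simeq\cE(\cF)^{\boxtimes n}.
\end{equation}

\medskip
All three classes are natural for isomorphisms, hence invariant under conjugation. They depend only on the actions of $C$ and of the closure of $\langle g\rangle$. Using $U\times U'$ for a product of groups, we see that they are multiplicative:
\begin{equation}\label{e:mult}
cl_*^{C\times C'}\big(\cF\boxtimes\cF';(g,g')\big)=cl_*^C(\cF;g)\boxtimes cl_*^{C'}(\cF';g').
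\end{equation}

\begin{rem}\label{r:complexes}
For a graded object $\cF=\bigoplus\cF^i$ we use the alternating sum of the classes. For Hodge modules, $\cE(\cF)$ then carries the total cohomological degree. A bounded equivariant complex is replaced by its cohomology, which commutes with external powers by the K\"unneth formula. The motivic Hirzebruch class of an equivariant map $f:Y\to Z$ is the class of $f_!\bQ^H_Y$. It is covered by the equivariant K\"unneth isomorphism $f^n_!\bQ^H_{Y^n}\simeq(f_!\bQ^H_Y)^{\boxtimes n}$ of \cite[Section 1.12]{MSS}.
\end{rem}

\subsection{The localization formula and the proof of Theorem \ref{t:main}}

\begin{thm}\label{t:loc}
Let $r$ be prime to $p$, let $g\in G$ be semisimple, and let $C\subset C_g$ be a closed connected subgroup, acting diagonally on $Z^r$. In each of the cases \textup{(1)--(3)},
\[
cl^C_*(\cF^{\boxtimes r};w_g)=\Psi_r\,cl^C_*(\cF;g)\quad\text{in }A^C(Z^g).
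\]
\end{thm}

\begin{proof}
In case (2), the alternating trace of $w_g$ on $\cF_z^{\otimes r}$ equals that of $g$ on $\cF_z$. So both sides are the class of the same constructible function. By \eqref{e:DR}, case (3) follows from case (1) for bigraded sheaves. It remains to treat coherent sheaves.

Let $D$ be the closure of $\langle g\rangle$. For a $D$-space $X$ and an equivariant coherent sheaf $F$ on it, put
\[
\Phi(F):=L(F^{\boxtimes r};w_g)\in G_0(X^g)\otimes\bK.
\]

\smallskip\noindent\emph{Step 1: $\Phi$ is $g$-linear.}
Let $0\to F'\to F\to F''\to0$ be exact. Then $F^{\boxtimes r}$ has an equivariant filtration with associated graded sheaf $(F'\oplus F'')^{\boxtimes r}$. The summands of the latter are indexed by words of length $r$ in two letters, and $w_g$ rotates these words. By Lemma \ref{l:vanish}, only the two constant words contribute. So $\Phi$ is additive.

Twisting $F$ by a character $\chi$ twists $F^{\boxtimes r}$ by the character $(g_1,\dots,g_r;\sigma)\mapsto\prod_i\chi(g_i)$ of $D\wr\Sigma_r$. Its value at $w_g$ is $\chi(g)$. So $\Phi$ is $g$-linear.

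\smallskip\noindent\emph{Step 2: gradings.}
Let $F=\bigoplus F^{i,a}$. By Lemma \ref{l:vanish} again, only the summands $(F^{i,a})^{\boxtimes r}$ of $F^{\boxtimes r}$ contribute. Such a summand has bidegree $(ri,ra)$, and the Koszul rule multiplies the action of $w_g$ on it by $(-1)^{i(r-1)}$. (If $p=2$, then $r$ is odd and this sign is $1$.) Hence
\begin{equation}\label{e:graded}
\sum_{j,b}(-1)^jy^b\,L\big((F^{\boxtimes r})^{j,b};w_g\big)=\sum_{i,a}(-1)^iy^{ra}\,\Phi(F^{i,a}).
\end{equation}
This accounts for the substitution $y\mapsto y^r$, and reduces the theorem to ungraded sheaves.

\smallskip\noindent\emph{Step 3: for every $D$-space $X$,}
\begin{equation}\label{e:step3}
\tau\Phi(F)=\Psi_r\,\tau L(F;g).
\end{equation}
Both sides are $g$-linear. By Lemma \ref{l:thom} and covariance, we may assume that $D$ acts trivially on $X$ and on $F$. Then $w_g$ acts as the cyclic permutation.

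Let $f:Y\to X$ be as in \eqref{e:span}. The K\"unneth isomorphism $R^\bullet f^r_*\cO_{Y^r}\simeq(R^\bullet f_*\cO_Y)^{\boxtimes r}$ is equivariant for the Koszul signs. So \eqref{e:graded} and the covariance of $L$ give $\Phi(f_*[\cO_Y])=f_*\Phi(\cO_Y)$. It therefore suffices to treat $F=\cO_Y$. Lemma \ref{l:gysin}, applied to the identity map of $Y^r$, gives $\Phi(\cO_Y)=\theta^r(\Omega_Y)^{-1}$.

Let $\Psi^r$ multiply a cohomological class of degree $j$ by $r^j$, so that $\Psi_r(c\cap\alpha)=\Psi^r(c)\cap\Psi_r\alpha$. If $x_j$ are the Chern roots of $T_Y$, then
\begin{equation}\label{e:bott}
\Td(T_Y)^{-1}\ch\theta^r(\Omega_Y)=\prod_j\frac{1-e^{-rx_j}}{x_j}=r^{\dim Y}\,\Psi^r\big(\Td(T_Y)^{-1}\big).
\end{equation}
Inverting this identity gives
\[
\tau\Phi(\cO_Y)=r^{-\dim Y}\Psi^r\Td(T_Y)\cap[Y]=\Psi_r\tau[\cO_Y],
\]
which proves \eqref{e:step3}.

\smallskip\noindent\emph{Step 4: the group $C$.}
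Take $X=Z_U$ and $F=\cF_U$. The map $X^r\to B^r$ is equivariant, and $w_g$ acts on $B^r$ by the cyclic permutation. The sheaf $F^{\boxtimes r}$ is flat over $B^r$. The inverse image of the diagonal is $(Z^r)_U$, and $F^{\boxtimes r}$ restricts to $(\cF^{\boxtimes r})_U$ on it. Lemma \ref{l:gysin}, formula \eqref{e:step3}, and formula \eqref{e:bott} for $B$ now give
\begin{align*}
td^C_*(\cF^{\boxtimes r};w_g)
&=\Td(T_B)^{-1}\ch\theta^r(\Omega_B)\cap\Psi_r\tau L(\cF_U;g)\\
&=r^{\dim B}\,\Psi_r\big(\Td(T_B)^{-1}\cap\tau L(\cF_U;g)\big).
\end{align*}
In these two lines $\Psi_r$ refers to the dimension of cycles on $(Z^g)_U$. So $r^{\dim B}\Psi_r$ acts on $CH^C_i(Z^g)=CH_{i+\dim B}((Z^g)_U)$ by $r^{-i}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $x_r=\frac1r\fa_r(\Psi_r\,cl^G_*(\cF))$ for $r$ prime to $p$, and $x_r=0$ otherwise. By Theorem \ref{t:loc} and conjugation invariance, $x_r$ agrees with $cl_*^{G_r}(\cF^{\boxtimes r})$ at every semisimple element over an $r$-cycle.

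Let $w\in G_n$ be semisimple. By \eqref{e:mult}, the component of $cl^{G_n}_*(\cF^{\boxtimes n})$ at $w$ is $\boxtimes_J(x_{|J|})_{w_J}$, where $J$ runs over the cycles of the underlying permutation. By Proposition \ref{p:exp}, this is the component of $\exp(\sum_r x_rt^r)$ at $w$.
\end{proof}

\subsection{Proof of Theorem \ref{t:poly} and its corollary}\label{s:poly}
We use two standard facts on strict polynomial functors. Every homogeneous functor of degree $n$ is the cokernel of a map between finite sums of functors $\Gamma^{n_1}\otimes\dots\otimes\Gamma^{n_l}$ with $\sum n_i=n$ \cite[Theorem 2.10]{FS}. The character identifies their Grothendieck ring with the ring $\Lambda$ of symmetric functions; see \cite[Theorem 3.2]{FS} and \cite[Section 3.5]{Gr}. We extend these functors to all vector spaces by filtered colimits.

Let $D$ be the closure of $\langle g\rangle$. For an affine open $\Spec A\subset Z$, the ring $\Gamma^nA$ acts on $P(\cF(\Spec A))$, with $a^{\otimes n}$ acting as $P(a)$. For $P=\Gamma^{n_1}\otimes\dots\otimes\Gamma^{n_l}$, these modules are the sections of $\cF^{(n_1)}\odot\dots\odot\cF^{(n_l)}$. A morphism of functors induces maps which are $\Gamma^nA$-linear and commute with restriction and with $D(k)$. Taking cokernels, we see that for every $P$ these modules form a coherent $D$-equivariant sheaf $P(\cF)$ on $Z^{(n)}$.

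This construction is exact in $P$, and it takes $\otimes$ to $\odot$. So $\operatorname{char}(P)\mapsto[P(\cF)]$ is a ring homomorphism
\[
\Lambda\to\bigoplus_nG_0^D(Z^{(n)}).
\]
It sends the complete symmetric function $h_n$ to $[\cF^{(n)}]$. Hence it sends $\ps_r$ to the equivariant class $N_r(\cF)$ defined by Newton's relations. The filtration of Lemma \ref{l:flat}(a) is equivariant, so $N_r$ is additive on $G_0^D(Z)$.

\begin{proof}[Proof of Theorem \ref{t:poly}]
The transformation $td_*(-;g)$ is covariant and multiplicative, so it respects Pontrjagin products. It therefore suffices to prove
\begin{equation}\label{e:Ng}
td_*(N_r(\cF);g)=d^g_{r*}\Psi_r\,td_*(\cF;g^r)\qquad(r\ge1).
\end{equation}

\smallskip\noindent\emph{Case 1: $r$ is prime to $p$.}
Let $\sigma$ be the cyclic permutation, and let $T_\zeta(V)$ be its $\zeta$-eigenspace on $V^{\otimes r}$. Each weight space of $V^{\otimes r}$ is a permutation representation of $\langle\sigma\rangle$. Counting fixed basis vectors gives $\sum_\zeta\tilde\zeta\operatorname{char}(T_\zeta)=\ps_r$.

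Put $w=(g,\dots,g)\sigma$. Then $\pi_{r*}\cF^{\boxtimes r}=\bigoplus_\zeta T_\zeta(\cF)$, and $w$ acts on $T_\zeta(\cF)$ as $\zeta g$. Hence
\[
td_*(N_r(\cF);g)=\sum_\zeta\tilde\zeta\,td_*(T_\zeta(\cF);g)=\pi_{r*}td_*(\cF^{\boxtimes r};w).
\]
Now $w=hw_{g^r}h^{-1}$ with $h=(1,g,\dots,g^{r-1})$. So \eqref{e:Ng} follows from Theorem \ref{t:loc} with $C$ trivial.

\smallskip\noindent\emph{Case 2: $p>0$ and $r=q$ is a power of $p$.}
Since $k^*$ has no $p$-torsion, $g^q$ also generates a dense subgroup of $D$. So $Z^{g^q}=Z^g$, and $d^g_q$ is the restriction of $d_q$. As $N_q(\cF\otimes\chi)=N_q(\cF)\otimes\chi^q$, both sides of \eqref{e:Ng} are $g^q$-linear in $\cF$. By Lemma \ref{l:thom} we may assume that all actions are trivial. Then \eqref{e:Ng} follows from Theorem \ref{t:base} and the identity $\tau\circ\psi_q=\Psi_q\circ\tau$. The latter holds for quasi-projective schemes over any field, with no restriction on $q$ \cite[Section 2]{Ha}.

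\smallskip\noindent\emph{Case 3: $r=mq$, with $m$ and $q$ as in Cases 1 and 2.}
Let $Q$ be the iterated Frobenius twist of degree $q$. Its character is $\ps_q$, so $[Q(\cF)]=N_q(\cF)$. Let $\mu:(Z^{(q)})^{(m)}\to Z^{(r)}$ be the natural finite map. For $P$ of degree $m$, the local description gives $\mu_*P(Q(\cF))=(P\circ Q)(\cF)$. The character of $P\circ Q$ is obtained from that of $P$ by raising all variables to the $q$-th power. Hence $\mu_*N_m(Q(\cF))=N_r(\cF)$.

Apply Case 1 to the sheaf $Q(\cF)$ on $Z^{(q)}$, and then Case 2 to the element $g^m$:
\[
td_*(N_r(\cF);g)=\mu_*d^g_{m*}\Psi_m\,td_*(Q(\cF);g^m)=\mu_*d^g_{m*}d^{g^m}_{q*}\Psi_m\Psi_q\,td_*(\cF;g^r).
\]
Finally, $\mu\circ d^g_m\circ d_q^{g^m}=d^g_r$ and $\Psi_m\Psi_q=\Psi_r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:polya}]
Take $P(V)=(V^{\otimes n})^\Gamma$, so that $P(\cO_Z)=\rho_*\cO_{Z^n/\Gamma}$. Each weight space of $P(V)$ has a basis of orbit sums. So the character of $P$ does not depend on $k$, and by P\'olya's theorem it is the cycle index $|\Gamma|^{-1}\sum_{\sigma\in\Gamma}\prod_r\ps_r^{m_r(\sigma)}$. Apply Theorem \ref{t:poly} with $g=1$.
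\end{proof}

\end{document}
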